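\documentclass[11pt]{article}
\usepackage[textwidth=6.2in,textheight=8.5in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz,enumitem,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\chic}{\chi_{\mathrm c}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\tikzset{
 positive/.style={draw=blue,dash pattern=on 3pt off 2pt,line width=.8pt},
 negative/.style={draw=red,line width=.8pt},
 vertex/.style={circle,draw=black!65,fill=white,inner sep=.5pt,
                minimum size=13pt,font=\scriptsize},
 face/.style={font=\scriptsize,text=black!70}}
\newcommand{\wheeledges}{%
 \coordinate (h) at (0,0);
 \foreach \i/\a in {0/90,1/162,2/234,3/306,4/18}{
   \coordinate (a\i) at (\a:1.3);
   \draw[negative] (h)--(a\i);
   \node[face] at ({\a+36}:.72) {$W_\i$};}
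 \draw[negative] (a0)--(a1)--(a2)--(a3)--(a4)--cycle;
 \node[face] at (-.42,1.5) {$C$};
 \node[face] at (.42,1.5) {$P$};
 \node[face] at (0,-1.6) {$Q$};}
\newcommand{\wheelvertices}{%
 \node[vertex] at (h) {$h$};
 \foreach \i in {0,...,4}{\node[vertex] at (a\i) {$a_\i$};}}

\title{A short proof that a planar signed graph\\ can have circular chromatic number five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Zhou recently found a simple planar signed triangulation on $85$
vertices whose circular chromatic number is $5$. We give a short proof
that such a triangulation exists on every number $n\ge81$ of vertices.
A circular $r$-coloring with $r<5$ gives each negative triangle a charge
$\pm1$. The lower bound follows by applying one lemma, about the charges
around a vertex of degree five, three times.
\end{abstract}

\section{Introduction}\label{sec:introduction}

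A \emph{signed graph} $(G,\sigma)$ is a graph in which each edge $e$
carries a sign $\sigma(e)\in\{+1,-1\}$. The study of its colorings began
with Zaslavsky~\cite{Z1982}. Naserasr, Wang, and Zhu~\cite{NWZ2021}
extended Vince's circular coloring~\cite{V1988} to this setting. We use
the sign convention of~\cite{WZ2026}, which is opposite to that
of~\cite{NWZ2021}.

Let $r\ge2$, and write $d_r$ for distance on the circle $\R/r\Z$. A map
$\phi:V(G)\to\R/r\Z$ is a \emph{circular $r$-coloring} if
\[
\begin{aligned}
 d_r(\phi(x),\phi(y))&\ge1 &&\text{for every negative edge }xy,\\
 d_r(\phi(x),\phi(y))&\le r/2-1 &&\text{for every positive edge }xy.
\end{aligned}
\]
The infimum of the values $r$ for which there is such a map is the
\emph{circular chromatic number} $\chic(G,\sigma)$.

Denote by $\chic(\mathcal{SP})$ the supremum of this parameter over simple
planar signed graphs. A conjecture of M\'a\v cajov\'a, Raspaud, and
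\v Skoviera~\cite{MRS2016} amounts to $\chic(\mathcal{SP})=4$; it was
refuted by Kardo\v s and Narboni~\cite{KN2021}. Naserasr, Wang, and
Zhu~\cite{NWZ2021} proved $14/3\le\chic(\mathcal{SP})\le6$, and Wang and
Zhou~\cite{WZ2026} raised the lower bound to $5$. Their theorem is the
case $n=85$ of the following statement.

\begin{theorem}\label{thm:main}
For each integer $n\ge81$, some simple plane signed triangulation on $n$
vertices has circular chromatic number exactly $5$.
\end{theorem}

Our proof is self-contained, but its building blocks are known. The
filling $T^+$ below is that of Wang and Zhou; it refines the signed
octahedron of~\cite{KN2021,NWZ2021}. Our signed bipyramid $B$ is the frame
of a $68$-vertex example announced without proof
in~\cite[Section~3]{WZ2026}. The graph underlying our gadget $H$ is dual
to Tutte's fragment~\cite{T1946}. Signed versions of it appear
in~\cite{KN2021} and, under the name \emph{Wenger graph},
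in~\cite{NWZ2021,NPPZ2025}. Placing two such fragments on a pentagonal
prism is the classical construction of Barnette, Bos\'ak, and Lederberg;
see~\cite{HM1988}.

The charges we use are signed counterparts of winding
numbers~\cite{NPW2026} and of the balanced valuations of Bondy and
Jaeger~\cite{J1976}; see~\cite{EMT2017} for the analogous picture for
circular flow number less than $5$. Lemmas~\ref{lem:charges}
and~\ref{lem:filling} give new proofs of some of the local rules
of~\cite{WZ2026}, where charges appear as circular orders and small edges
correspond to long edges. The main new point is that $B$ and $H$ contain
the same obstruction, Lemma~\ref{lem:wheel}, which needs only these few
rules.

Section~\ref{sec:construction} contains the whole proof, and
Section~\ref{sec:concluding} compares it with the original one.

\section{The construction and its circular chromatic number}
\label{sec:construction}

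\subsection{Charges and a triangular filling}\label{subsec:charges}

We draw plane graphs on the sphere. A \emph{region} is a closed disk
bounded by a cycle; it need not be a face. A \emph{triangle} is a region
bounded by a $3$-cycle, and its sign is the product of the signs of its
edges. Two triangles are \emph{neighbors} if they share an edge and have
disjoint interiors. To \emph{switch} at a vertex is to reverse the signs
of its edges. This does not change the sign of any cycle, and a coloring
remains valid if that vertex is moved to the antipodal color.

In this subsection, fix a simple plane signed graph and a circular
$r$-coloring $\phi$ with $r<5$. For an edge traversed from $x$ to $y$, let
$f(xy)$ be the real number of least absolute value such that
\[
 f(xy)\equiv\frac{10}{r}\bigl(\phi(y)-\phi(x)\bigr)+
 \begin{cases}0&\text{if $xy$ is positive},\\
              5&\text{if $xy$ is negative}\end{cases}
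 \pmod{10}.
\]
For either sign, the coloring condition says that $|f(xy)|\le5-10/r$.
Therefore
\[
 |f(xy)|<3\qquad\text{and}\qquad f(yx)=-f(xy).
\]
Call the edge $xy$ \emph{small} if $|f(xy)|<1$. The \emph{charge} of a
region $S$ is
\[
 q(S)=\frac15\sum f(xy),
\]
where the sum runs along the boundary, keeping $S$ on the left. When a
region is divided into smaller regions, their charges add up to its own.

\begin{lemma}\label{lem:charges}
Charges have the following properties.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Positive triangles have charge $0$, and negative triangles have
charge $\pm1$. No region bounded by a $5$-cycle has charge $\pm3$.
\item Two negative neighbors have opposite charges unless their common
edge is small.
\item A negative triangle has at most one small edge. Hence it cannot
have the same charge as two neighbors across different edges.
\end{enumerate}
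\end{lemma}

\begin{proof}
The colors cancel around a cycle. So the charge of a region is an integer
with the same parity as the number of negative edges on its boundary. If
the boundary has length $\ell$, then $|q|<3\ell/5$. This gives (i).

For (ii), suppose that both charges are $1$; the other case is symmetric.
The three values of $f$ around either triangle are less than $3$ and sum
to $5$, so each exceeds $-1$. The common edge is traversed once in each
direction, so it is small.

For (iii), two small edges would give $|5q|<1+1+3$. The last assertion
then follows from~(ii).
\end{proof}

The signed graph $T^+$ is shown in Figure~\ref{fig:filling}; its indices
are read modulo $3$. Begin with an all-positive outer cycle $x_1x_2x_3$
and an all-negative inner cycle $y_1y_2y_3$. Join $y_i$ positively to
$x_i$ and negatively to $x_{i+1}$. The inner faces of this octahedron are
\[
 A_i=x_ix_{i+1}y_i,\quad D=y_1y_2y_3\quad\text{(negative)},\qquad
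 R_i=x_iy_{i-1}y_i\quad\text{(positive)}.
\]
Inside each $R_i$, add a vertex $z_i$, joined positively to $x_i,y_{i-1}$
and negatively to $y_i$. Of the three faces in $R_i$, the two at $x_i$ are
negative and the third is positive. To \emph{fill} a positive triangular
face, glue a copy of $T^+$ into it along $x_1x_2x_3$, after switching the
copy so that the signs agree.

\begin{figure}[H]
\centering
\begin{tikzpicture}[x=1.2cm,y=1.2cm]
\foreach \i/\a in {1/90,2/210,3/330}{
 \coordinate (x\i) at (\a:3);
 \coordinate (z\i) at (\a:1.15);
 \coordinate (y\i) at ({\a+60}:.75);
 \node[face] at ({\a+60}:1.2) {$A_\i$};}
\node[face] at (0,0) {$D$};
\foreach \i/\j in {1/2,2/3,3/1}{
 \draw[positive] (x\i)--(x\j);
 \draw[positive] (x\i)--(y\i);
 \draw[positive] (x\j)--(z\j)--(y\i);
 \draw[negative] (x\j)--(y\i)--(y\j)--(z\j);}
\foreach \i in {1,2,3}{
 \node[vertex] at (x\i) {$x_\i$};
 \node[vertex] at (y\i) {$y_\i$};
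 \node[vertex] at (z\i) {$z_\i$};}
\end{tikzpicture}
\caption{The filling $T^+$. In both figures, dashed blue edges are
positive and solid red edges are negative.}
\label{fig:filling}
\end{figure}

\begin{lemma}\label{lem:filling}
Suppose that a filled positive triangle has a negative neighbor across
each of its edges. Then these three neighbors do not all have the same
charge.
\end{lemma}

\begin{proof}
Suppose by symmetry that all three have charge $1$. The filled triangle
and the $R_i$ have charge $0$. So the charges of $A_1,A_2,A_3,D$ sum to
zero, and exactly two of them equal $1$.

If these two are $A_{i-1}$ and $A_i$, then each already has an outside
neighbor of charge $1$. By Lemma~\ref{lem:charges}(iii), the two negative
faces in $R_i$ both have charge $-1$. Then $q(R_i)=-2$, a contradiction.

If they are $A_i$ and $D$, take the four triangles $A_i,R_i,D,R_{i+1}$
around $y_i$, together with the outside neighbor of $A_i$. Their union is
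bounded by a $5$-cycle and has charge $3$, contradicting
Lemma~\ref{lem:charges}(i).
\end{proof}

\subsection{The construction}\label{subsec:construction}

Take an all-negative wheel with hub $h$ and rim $a_0a_1a_2a_3a_4$. Its
triangular faces are $W_i=ha_ia_{i+1}$, with indices modulo $5$. We
complete the wheel to a triangulation in two ways, as in
Figure~\ref{fig:pieces}.

\begin{itemize}
\item For $B$, add a vertex $s$ adjacent to the whole rim. The only
positive edges are $sa_3$ and $sa_4$.
\item For $H$, add a $4$-cycle $uwvw'$ and the \emph{marked edge} $uv$.
Join $u$ to $a_4,a_0,a_1$, join $w$ to $a_1,a_2$, join $v$ to $a_2,a_3$,
and join $w'$ to $a_3,a_4$. The only positive edges are $wa_2$, $va_2$,
$w'a_4$, and $ua_4$.
\end{itemize}
We name faces of the two graphs in parallel:
\[
\begin{array}{c|cc|ccccc}
 &\multicolumn{2}{c|}{\text{positive}}&\multicolumn{5}{c}{\text{negative}}\\
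 &P&Q&C&X_1&X_2&X_3&X_4\\ \hline
 B&sa_4a_0&sa_2a_3&sa_0a_1&sa_1a_2&sa_1a_2&sa_3a_4&sa_3a_4\\
 H&ua_4a_0&va_2a_3&ua_0a_1&uwa_1&vwa_2&vw'a_3&uw'a_4
\end{array}
\]
Thus $X_1=X_2$ and $X_3=X_4$ in $B$. The remaining faces of $H$ are the
positive faces $Y=wa_1a_2$ and $Y'=w'a_3a_4$ and the negative faces $uvw$
and $uvw'$.

\begin{figure}[H]
\centering
\begin{minipage}[b]{.46\textwidth}\centering
\begin{tikzpicture}
\useasboundingbox (-3.2,-3) rectangle (3.2,3.3);
\wheeledges
\coordinate (s) at (0,3);
\draw[negative] (a0)--(s)--(a1);
\draw[positive] (s)--(a4);
\draw[negative] (s) .. controls (-4.2,1.2) and (-3.6,-1.3) .. (a2);
\draw[positive] (s) .. controls (4.2,1.2) and (3.6,-1.3) .. (a3);
\node[face] at (-2,-.1) {$X_1=X_2$};
\node[face] at (2,-.1) {$X_3=X_4$};
\wheelvertices
\node[vertex] at (s) {$s$};
\end{tikzpicture}
\par\footnotesize (a) The bipyramid $B$.
\end{minipage}\hfill
\begin{minipage}[b]{.52\textwidth}\centering
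\begin{tikzpicture}
\useasboundingbox (-3.3,-3) rectangle (3.8,3.3);
\wheeledges
\coordinate (u) at (0,3);
\coordinate (v) at (0,-2.6);
\coordinate (w) at (-3,-.6);
\coordinate (ww) at (3,-.6);
\draw[negative] (u)--(w)--(v)--(ww)--cycle;
\draw[negative] (a0)--(u)--(a1)--(w);
\draw[negative] (v)--(a3)--(ww);
\draw[positive] (w)--(a2)--(v);
\draw[positive] (ww)--(a4)--(u);
\draw[negative,line width=1.4pt] (u) .. controls (4.9,2.4) and (4.9,-2.9) .. (v);
\node[face] at (-1.55,.75) {$X_1$};
\node[face] at (-1.2,-1.42) {$X_2$};
\node[face] at (1.2,-1.42) {$X_3$};
\node[face] at (1.55,.75) {$X_4$};
\node[face] at (-1.67,-.42) {$Y$};
\node[face] at (1.67,-.42) {$Y'$};
\wheelvertices
\node[vertex] at (u) {$u$};
\node[vertex] at (v) {$v$};
\node[vertex] at (w) {$w$};
\node[vertex] at (ww) {$w'$};
\end{tikzpicture}
\par\footnotesize (b) The gadget $H$, with marked edge $uv$.
\end{minipage}
\caption{Two completions of the same wheel.}
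\label{fig:pieces}
\end{figure}

Glue a copy of $H$ into each of the faces $W_1$ and $W_3$ of $B$,
identifying $(u,v,w)$ with the vertices $(a_1,a_2,h)$ and $(a_3,a_4,h)$ of
$B$, respectively. All the identified edges are negative. The result,
called the \emph{frame}, has $7+2\cdot7=21$ vertices and $2+2\cdot4=10$
positive faces. Fill these ten faces to obtain $(G,\sigma)$. Gluing simple
triangulations along a face gives a simple triangulation, so $G$ is one,
and
\[
 |V(G)|=21+10\cdot6=81.
\]
Every face of $B$, or of a copy of $H$, is a triangle of $G$. For the face
$uvw$ of a copy of $H$, this triangle is the outside of that copy.

\subsection{The wheel and the marked edge}\label{subsec:wheel}

In this subsection, charges come from a supposed circular $r$-coloring of
$(G,\sigma)$ with $r<5$.

\begin{lemma}\label{lem:wheel}
Neither $B$ nor a copy of $H$ satisfies both
\begin{equation}\label{eq:forbidden}
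 q(X_1)=q(X_2)=-q(W_1)\qquad\text{and}\qquad q(X_3)=q(X_4)=-q(W_3).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:forbidden} holds, and put $\eps=q(W_1)$.

\smallskip\noindent\emph{Case 1. $q(W_3)=\eps$.}
Lemma~\ref{lem:charges}(iii) gives $q(W_2)=-\eps$. The three neighbors
$W_2,X_2,X_3$ of $Q$ then have charge $-\eps$, contradicting
Lemma~\ref{lem:filling}.

\smallskip\noindent\emph{Case 2. $q(W_3)=-\eps$.}
Around the five faces $W_i$, the charge changes an even number of times.
So an odd number of consecutive pairs have equal charges. These pairs are
disjoint by Lemma~\ref{lem:charges}(iii), so there is exactly one. It
contains $W_2$, which agrees with $W_1$ or with $W_3$. Hence
$q(W_0)=-\eps$ and $q(W_4)=\eps$. The neighbors $W_0,X_1$ of $C$ both have
charge $-\eps$, so $q(C)=\eps$. The three neighbors $W_4,C,X_4$ of $P$
then have charge $\eps$, again contradicting Lemma~\ref{lem:filling}.
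\end{proof}

\begin{lemma}\label{lem:marked}
In each copy of $H$, the marked edge $uv$ is not small.
\end{lemma}

\begin{proof}
Suppose that it is. Then the other two edges of the negative triangle
$uvw$ are not small, so $q(X_1)=q(X_2)=-q(uvw)$ by
Lemma~\ref{lem:charges}. The neighbors of $Y$ are $X_1,X_2,W_1$, so
Lemma~\ref{lem:filling} gives $q(W_1)=-q(X_1)$. This is the first half of
\eqref{eq:forbidden}. The same argument with $uvw'$ and $Y'$ gives the
second half, contradicting Lemma~\ref{lem:wheel}.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $(G,\sigma)$ is circular $r$-colorable for some $r<5$. By
Lemma~\ref{lem:marked}, the edges $a_1a_2$ and $a_3a_4$ of $B$ are not
small. The first separates $W_1$ from $X_1=X_2$, and the second separates
$W_3$ from $X_3=X_4$. By Lemma~\ref{lem:charges}(ii), $B$ satisfies
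\eqref{eq:forbidden}, contradicting Lemma~\ref{lem:wheel}. So
$\chic(G,\sigma)\ge5$.

For the upper bound, we give a map $c:V(G)\to\Z_{10}$ under which negative
edges have circular distance at least $2$ and positive edges have circular
distance at most $3$. Then $c/2$ is a circular $5$-coloring. On the frame,
use the following colors, which agree on the identified vertices:
\[
\begin{array}{c|cccccc|c|cccc}
 &h&a_0&a_1&a_2&a_3&a_4&s&u&v&w&w'\\ \hline
 B&8&6&0&4&0&4&2& & & & \\
 H&8&6&2&6&0&2& &0&4&8&2
\end{array}
\]
The ends of each negative edge have distinct even colors, and the ends of
each positive edge differ by at most $2$.

Each positive face of the frame has exactly one positive edge. We may
view its filling as the unswitched $T^+$ by switching at the opposite
corner and adding $5$ to the color there. The colors of $x_1,x_2,x_3$ now
have mixed parity, so they are not all equal. Their three successive
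differences, taken in $[-3,3]$, sum to a multiple of $10$ and hence to
$0$. So the colors lie on an arc of length at most $3$. After rotating the
indices and applying a symmetry of the color circle, we have
\[
 0=c(x_1)\le c(x_2)\le c(x_3)=k,\qquad 1\le k\le3.
\]
Give $y_1,y_2,y_3$ the colors $7,\ k-2,\ 4$. The positive edges $x_iy_i$
then have distance at most $3$, and the negative edges $x_{i+1}y_i$ and
$y_iy_{i+1}$ have distance at least $2$. A colored vertex forbids only
three of the ten colors at each adjacent vertex, so the vertices $z_i$,
which have degree $3$, can be colored last. Thus $\chic(G,\sigma)=5$.

For $n>81$, add $n-81$ vertices one at a time, joining each to the three
corners of a face with arbitrary signs. The result is a simple plane
triangulation containing $(G,\sigma)$. The coloring $c$ extends to each
new vertex as it did to the $z_i$, so the circular chromatic number is
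still $5$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\paragraph{Comparison with the original proof.}
The proof in~\cite{WZ2026} fills negative faces with copies of $K_4$ as
well as positive faces with $T^+$. It derives its rules from an analysis
of color intervals and circular orders, and then traces long and short
edges through a gadget with $18$ regions. Here no $K_4$ fillings are
used, and the lower bound never examines the positions of the colors
once $f$ is defined. The analysis of the gadget is replaced by the two
cases of Lemma~\ref{lem:wheel}, which also supply the final contradiction.

\paragraph{The order and the supremum.}
Our example is smaller than the one proved in~\cite{WZ2026}, but larger
than the $68$-vertex example announced there. It does not change the known
range $5\le\chic(\mathcal{SP})\le6$. To our knowledge, the exact value is
still undetermined; see also~\cite{N2026}.

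\section*{Use of AI}
This paper was written by an AI system. The proofs do not rely on any
computer calculation.

\end{document}
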